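# Competition for finite resources: exact shock dynamics and a drift missed by domain wall theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Messenger RNAs in a cell share a limited supply of ribosomes. A standard model of this competition couples several totally asymmetric simple exclusion processes (TASEPs) to one finite pool of particles. We study any number of TASEPs, with unequal lengths and rates, in the regime where all of them carry shocks. Starting from the microscopic dynamics, we prove that the shock positions converge to a reflected Brownian motion in a polytope, and we compute its coefficients. For two TASEPs we obtain the density profiles in closed form. When the exit rates differ, fluctuations of the pool produce a drift that domain wall theory does not contain, and the profiles are exponential rather than linear.

## 1. Introduction

Few steady states far from equilibrium are known exactly. One of them belongs to the TASEP with entry rate $\alpha$ and exit rate $\beta$ [1, 2]. Its low density (LD) and high density (HD) phases coexist when $\alpha=\beta<1/2$, where a shock separates them. Domain wall theory treats this shock as a random walker [3]. Rigorous support comes from the diffusion of a shock on the infinite line [4], and from the mixing time [5] and uniform shock position [6, 7] of the open system.

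To model a limited supply of ribosomes, one lets the entry rate depend on the content of a finite pool [8, 9, 10]. No exact steady state is then known. Competing TASEPs with equal rates were treated in [11] by a generalized domain wall (GDW) theory, which obeys detailed balance and can be solved.

Cook and Zia [12] considered two TASEPs with unequal rates. They found that both carry shocks when $\alpha_1/\beta_1=\alpha_2/\beta_2$, and that a difference in rates confines one shock to part of its lattice. Their GDW equations lack detailed balance and were sampled numerically. Larger populations and other reservoirs have been studied by mean-field theory and simulation [13, 14]. Rigorous limits with a finite reservoir are available for symmetric exclusion [15].

Here we determine the large-scale behaviour of this simultaneous crossover in the particle system itself, for any number of TASEPs. We prove the confinement observed in [12], find the law of the shocks inside the allowed region, and show that GDW theory is not exact even for infinitely large systems.

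Section 2 defines the model and section 3 states the results. The proofs occupy section 4, and section 5 contains a summary and outlook.

## 2. Model specifications

There are $M\ge2$ lattices, which we call lanes. Lane $i$ has $L_i$ sites, occupations $\eta_i(k)\in\{0,1\}$ and $N_i$ particles. The pool holds $N_p=N_{tot}-\sum_iN_i$ particles. A particle hops to an empty right neighbour at rate 1, and leaves the last site for the pool at rate $\beta_i$. An empty first site is filled from the pool at rate
$$a_i=\alpha_if(z),\qquad z=N_p/n .$$

The scale $n$ is called $N^*$ in [12], where $f=\tanh$. We allow any $C^2$ function with $f(0)=0$ and $f'>0$. The process is a finite irreducible Markov chain, with the same steady state as the random sequential update of [12].

We let $n\to\infty$ with $\beta_i\in(0,1/2)$ fixed and
$$L_i=\ell_in+O(1),\qquad N_{tot}=(z_*+m)n+O(1),\qquad \alpha_if(z_*)=\beta_i\,(1+\theta_i/n). \tag{1}$$
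Here $\ell_i,z_*>0$ and $\theta_i\in\mathbb R$ are fixed. The choice $\theta_i=0$ is the condition of [12], and nonzero $\theta_i$ describe the window around it. The crossover regime is
$$\sum_ix_i^-<m<\sum_ix_i^+,\qquad x_i^-=\beta_i\ell_i,\quad x_i^+=(1-\beta_i)\ell_i. \tag{2}$$

We write $J(\rho)=\rho(1-\rho)$ and
$$J_i=J(\beta_i),\quad \Delta_i=1-2\beta_i,\quad b_i=\beta_i\Delta_i,\quad b=\sum_ib_i,$$
$$p_i=\frac{b_i}{b},\quad \bar\beta=\sum_ip_i\beta_i,\quad \gamma=\frac{f'(z_*)}{f(z_*)} .$$

## 3. Results

### 3.1. Any number of TASEPs

Define the polytope
$$\Omega=\Big\{x\in\mathbb R^M:\ \sum_ix_i=m,\ \ x_i^-\le x_i\le x_i^+\Big\},$$
the projection $(Pq)_i=q_i-p_i\sum_jq_j$, and the coefficients
$$D_i=J_i\Delta_i,\qquad v_i=b_i\theta_i+\gamma\beta_i^2(\bar\beta-\beta_i). \tag{3}$$
Consider the process in $\Omega$ given by
$$dx=P\left[v\,dt+\sqrt{2D}\,dw+d\Lambda^--d\Lambda^+\right]. \tag{4}$$
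Here $D=\mathrm{diag}(D_i)$ and $w$ is a standard Brownian motion in $\mathbb R^M$. Each $\Lambda_i^\pm$ is continuous and nondecreasing, and grows only when $x_i=x_i^\pm$.

**Theorem.** *Assume (1) and (2), and let the system be in its steady state. Then the following hold as $n\to\infty$.*

*(i) Each lane has a single sharp shock. Except with probability smaller than any power of $1/n$, for all $i$ and $k$,*
$$\sum_{j\le k}\eta_i(j)=\max\{\beta_ik,\ N_i-(1-\beta_i)(L_i-k)\}+O(n^{9/10}). \tag{5}$$

*(ii) Equation (4) has a unique stationary law $\pi$. The process $(N_i(n^2t)/n)_{i\le M}$ converges in law, uniformly on bounded time intervals, to the stationary solution of (4). In particular, the law of $(N_i/n)_{i\le M}$ converges to $\pi$.*

*(iii) The pool satisfies $n^{-1}\mathbb E(N_p-nz_*)^2\to(1-\bar\beta)/\gamma$.*

By (5), the density in lane $i$ jumps from $\beta_i$ to $1-\beta_i$ at the fractional position
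$$s_i=\frac{x_i^+-x_i}{\Delta_i\ell_i}.$$
So $\pi$ is the joint law of the shocks.

If all $\beta_i$ equal $\beta$, then (4) is an isotropic Brownian motion with constant drift and normal reflection. Its stationary density on $\Omega$ is proportional to $\exp[\sum_i\theta_ix_i/(1-\beta)]$. For the equal rates of [11], it is uniform.

### 3.2. Two TASEPs

For $M=2$, the variable $x_1$ is a reflected Brownian motion on
$$I=[\max(x_1^-,m-x_2^+),\ \min(x_1^+,m-x_2^-)] .$$
Its drift is $p_2v_1-p_1v_2$ and its diffusion constant is $p_2^2D_1+p_1^2D_2$. The stationary density is proportional to $e^{\lambda x_1}$, where $\lambda$ is the ratio of the two:
$$\boxed{\ \lambda=\frac{b\,(\theta_1-\theta_2)+\gamma\,\beta_1\beta_2(\beta_2-\beta_1)\left(\Delta_1/\Delta_2+\Delta_2/\Delta_1\right)}{b_2(1-\beta_1)+b_1(1-\beta_2)}\ } \tag{6}$$

As $x_1$ runs over $I$, the shock in lane $i$ covers an interval $[s_i',s_i'']$ of length $|I|/(\Delta_i\ell_i)$. Since $|I|\le\min_j\Delta_j\ell_j$, the lane with the larger $\Delta_i\ell_i$ has a confined shock. This is the localization found in [12].

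Put $\kappa_1=-\lambda\Delta_1\ell_1$ and $\kappa_2=\lambda\Delta_2\ell_2$. Averaging the step (5) over the shock position gives the limiting coarse-grained profile
$$\rho_i(s)=\beta_i+\Delta_i\,\frac{e^{\kappa_is}-e^{\kappa_is_i'}}{e^{\kappa_is_i''}-e^{\kappa_is_i'}},\qquad s_i'\le s\le s_i''. \tag{7}$$
It equals $\beta_i$ to the left of this interval and $1-\beta_i$ to the right.

Over the range of $m$ for which $I=[x_1^-,x_1^+]$, the overall density of lane 1 has a plateau at
$$\rho_1=\frac12-\frac{\Delta_1}{2}\left(\coth\frac{\kappa_1}{2}-\frac{2}{\kappa_1}\right). \tag{8}$$
The linear profiles and the plateau at $1/2$ described in [12] correspond to $\lambda=0$. Under the condition $\alpha_1/\beta_1=\alpha_2/\beta_2$, this happens only when $\beta_1=\beta_2$.

### 3.3. Comparison with domain wall theory

In GDW theory the wall at site $k_i$ hops right at rate $J_i/(1-\beta_i-a_i)$ and left at rate $J(a_i)/(1-\beta_i-a_i)$. Its mean velocity is therefore $\beta_i-a_i$. For $\theta_i=0$, the combination $k_1/\beta_1-k_2/\beta_2$ then has exactly zero drift away from the ends of the lanes.

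In the particle system, this combination divided by $n$ converges to a nonconstant affine function of $x_1$. By (6), its drift is nonzero whenever $\beta_1\ne\beta_2$. The missing term is a current of order $1/n$, but it acts over times of order $n^2$.

One example in [12] has $\alpha_1=1$, $\beta_1=0.4$, $\alpha_2=0.5$, $\beta_2=0.2$ and $\ell_1=\ell_2=1$. This gives $\gamma=2.1$ and $\lambda=-14/17$. On the plateau, the probability density of the first shock is 18% higher at the exit than at the entrance. However, (8) gives $0.497$, so the effect is easy to overlook in a density plot. For $\ell_1=\ell_2=10$, the ratio of the two probability densities is $5.2$ and the plateau lies at $0.474$.

## 4. Theoretical considerations

We first use couplings to control the pool and the shape of each lane (sections 4.1–4.3). We then compute the currents to order $1/n$ (section 4.4) and pass to the limit (section 4.5).

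The general tools are standard: basic coupling and second-class particles [16, 17], the envelope property of heights [18], and correctors for additive functionals [19]. That a fast confined variable can induce a drift in a slow one is familiar from [20].

A quantity is *negligible* if it is $O(n^{-q})$ for every $q$. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability. Positive constants $c,C$ do not depend on $n$, and $\lesssim$ means $\le$ up to a factor $C\ln^Cn$. We fix $a_0\in(\max_i\beta_i,1/2)$ and set
$$\delta=n^{-1/10},\quad \mathcal E=n^{2/3},\quad T=\ln^8n,\quad T'=\ln^9n,\quad \varepsilon(r)=\sqrt r\,\ln n+\ln^2n .$$
Integer parts are omitted, as is the lane index where possible.

### 4.1. Comparison of lanes

Describe a lane by heights $H(0),\dots,H(L)$, with $\eta(k)=H(k-1)-H(k)$. The height $H(k)$ increases by one when a particle crosses bond $k$. Thus $A=H(0)$ counts entries, $B=H(L)$ counts exits, and $N=A-B$. Write $S(k)=\sum_{j\le k}\eta(j)$.

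When the Poisson clock of a bond rings, the update is
$$H(k)\to\min\{H(k-1),H(k+1)+1\},\qquad H(0)\to H(1)+1,\qquad H(L)\to H(L-1).$$
We run auxiliary lanes on the same bulk clocks. Boundary clocks are obtained by thinning common Poisson processes, so a lane with a larger rate uses every ring of a lane with a smaller rate. All comparisons are then pathwise, and they apply to the fluctuating rate $a_i$.

The updates are monotone, and the bulk update commutes with taking minima. This gives three rules.

* **(R1)** The order $\eta\le\zeta$ persists if $\zeta$ has the larger entry rate and the smaller exit rate.
* **(R2)** The order $H\le H'$ persists if $H'$ has the larger rate at both ends.
* **(R3)** Let $G$ be the minimum of finitely many lane heights, each shifted by a constant, with $G\le H$ initially. This order persists if one of the following holds at each end. Either $G\le H$ there at all times, or the minimum there is always attained by one lane whose rate at that end is at most that of $H$.

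Exchanging particles with holes and reflecting the lane interchanges entrance and exit. We call the resulting statements *dual*. We also use finite speed of propagation: for $\tau\ge T$, w.o.p. no influence travels $3\tau$ sites in time $\tau$.

Let $\xi^\rho$ be the stationary lane with entry rate $\rho$ and exit rate $1-\rho$. Its law is the Bernoulli product measure of density $\rho$ [1]. A superscript $\rho$ denotes its observables. By (R1) we may take $\xi^\rho$ increasing in $\rho$.

**Lemma 1.** *Let $L\le Cn$. W.o.p., for all $s,t\in[0,n^2]$, all $k$, and $k'\in\{0,L\}$,*
$$|H^\rho_t(k)-H^\rho_s(k')-J(\rho)(t-s)+\rho(k-k')|\le C\varepsilon(|t-s|+|k-k'|).$$
*The estimate is uniform in $\rho\in[0,1]$.*

The proof is in the appendix. Over time spans up to $n^{6/5}$, the error is $o(\mathcal E)$.

### 4.2. LD state near an entrance

**Lemma 2.** *Suppose $\eta'\le\eta\le\zeta$ during $[s,t]$, and that $\eta'$ and $\eta$ have the same entry rate. Put $F=H^\zeta-H^\eta$. If*
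$$F_t(k)>\max\Big\{F_s(0),\ \max_{s\le r\le t}F_r(L)\Big\},$$
*then $\eta_t'=\eta_t$ on $[1,k]$.*

*Proof.* The function $F$ is nonincreasing in space. A site $j$ with $\eta(j)>\eta'(j)$ holds a second-class particle. There $F(j-1)=F(j)$, and we call this value the level of the particle.

The level is unchanged while the particle rests or jumps left, and it cannot increase when the particle jumps right. Initial levels are at most $F_s(0)$. New second-class particles appear only at site $L$, with level $F_r(L)$. A second-class particle in $[1,k]$ at time $t$ would have level at least $F_t(k)$, which is impossible. ∎

For $a\le a_0$ and $\ln^3n\le L\le Cn$, the following hold w.o.p. for all $s\le t$ in $[0,n^2]$.

* **(F1)** Take a lane that is empty at time $s$, with entry rate $a$ and exit rate at least $1-a$. It agrees with $\xi^a_t$ on $[1,k]$ if $k\le L-C\ln^2n$ and $t-s\ge C(k+\ln^2n)$.
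* **(F2)** Any lane with entry rate at most $a$ during $[s,t]$ has $A_t-A_s\le J(a)(t-s)+C\varepsilon(t-s)$.
* **(F3)** Any lane with entry rate at least $a$ during $[t-Cn,t]$ has $\eta_t\ge\xi_t^a$, except on its last $C\ln^2n$ sites.

For (F1), apply Lemma 2 with $\eta=\xi^a$ and $\zeta=\xi^{1/2}$. By Lemma 1, $F$ grows in time at rate $1/4-J(a)\ge c$ and falls in space with slope $1/2-a\ge c$. This verifies the hypothesis.

For the other two, compare with an initially empty lane with entry rate $a$ and a sufficiently large exit rate. By (F1), after time $C\ln^2n$ it admits the same entries as $\xi^a$, so (R2) gives (F2). Likewise (R1) and (F1) give (F3).

Call an entrance **free** if $S(k)\le k/2+\ln^7n$ for all $k\le\min(L,\ln^{10}n)$. A free exit is the dual notion.

**Lemma 3.** *Let $\tau\in\{T,T'\}$. Take a lane of at least $4\tau$ sites, with constant entry rate $a\le a_0$ and an initially free entrance. At time $\tau$, its first $c\tau$ sites are Bernoulli($a$), up to a negligible error in total variation.*

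*Proof.* By finite speed of propagation, we may cut the lane at length $4\tau$ and give it exit rate $1/2$. Normalize all heights by $A_0=0$. Let $\zeta$ start from $\eta_0$, with both rates $1/2$. Let $\eta'$ start empty, with entry rate $a$ and exit rate 1.

Freeness and (R2) give $H^\zeta\ge H^{1/2}-2\ln^7n$. By (F2), $H^\eta_\tau(k)\le J(a)\tau+o(\tau)$. Hence $F_\tau(k)>0$ for $k\le c\tau$. Also $F_0=0$, and w.o.p. $F$ vanishes at the exit up to time $\tau$. Lemma 2 and (F1) now give $\eta_\tau=\eta'_\tau=\xi^a_\tau$ on $[1,c\tau]$. ∎

### 4.3. HD crossover

**Proposition 4.** *In the steady state, w.o.p.:*

*(a) $|z-z_*|\le2\delta$;*

*(b) equation (5) holds, and in particular $x_i^--C\delta\le N_i/n\le x_i^++C\delta$;*

*(c) entrance $i$ is free unless $N_i/n\ge x_i^+-C\delta$, and exit $i$ is free unless $N_i/n\le x_i^-+C\delta$.*

*Proof.* We show that these statements hold w.o.p. at time $n^2$, from any initial state. By the duals of (F2) and (F3), after time $Cn$ every lane satisfies
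$$B_t-B_s\le J(\beta)(t-s)+C\varepsilon(t-s),\qquad \eta_t\le\xi_t^{1-\beta}\ \text{ outside }O(\ln^2n)\text{ sites}. \tag{9}$$

*Step 1: lower bounds on currents.* Let $\rho\le\beta$ and $t-s\le n^{6/5}$, and suppose the entry rate is at least $\rho$ during $[s,t]$. Allowing $O(\ln^2n)$ exceptional sites in the hypotheses, we have
$$\eta_s\le\xi_s^{1-\rho}\ \Longrightarrow\ A_t-A_s\ge J(\rho)(t-s)-3\mathcal E, \tag{10}$$
$$\eta_s\ge\xi_s^{\rho}\ \Longrightarrow\ B_t-B_s\ge J(\rho)(t-s)-3\mathcal E. \tag{11}$$
For (10), shift $H^\rho$ and $H^{1-\rho}$ to heights $G^1$ and $G^2$ with $G^1_s(0)=A_s-2\mathcal E$ and $G^2_s(0)=A_s-\mathcal E$. Then $G_s^2\le H_s$. Both grow at rate $J(\rho)$, so their minimum is always attained by $G^1$ at the entrance and by $G^2$ at the exit. Rule (R3) gives (10), and the dual argument gives (11).

*Step 2: upper bound on the pool.* Suppose $z\ge z_*+\delta$ during $[s,t]$, with $t-s\le n^{6/5}$. Every lane then has entry rate at least $\beta+c\delta$. By (9) and (10) with $\rho=\beta$, no lane loses more than $4\mathcal E$ particles. So $z$ rises by at most $C\mathcal E/n$.

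Moreover, $t-s=n^{6/5}$ is impossible. To see this, shift $H^{1-\beta}$ to $G^2$ with $G_t^2(L)=B_t-\mathcal E$. By (9), $G^2(L)\le B$ throughout $[s,t]$. Shift $H^{\beta+c\delta}$ to $G^1$ with $G_t^1(0)=G_t^2(0)-\mathcal E$. For $r\in[s,t]$,
$$G_r^2(0)-G_r^1(0)\ge\mathcal E/2+c'\delta(t-r).$$
At $r=s$ this exceeds $L$, so $G_s^1\le B_s\le H_s$. Rule (R3) yields $A_t\ge G^1_t(0)$, that is, $N_t\ge(1-\beta)L-3\mathcal E$. Summing over lanes contradicts (2).

Hence $z\le z_*+2\delta$ from time $2n^{6/5}$ on.

*Step 3: there is only one shock.* Let $t_0=t-C_0n$. Given densities $\rho$ and $\rho'$, put
$$K=\max_{t_0\le s\le t}\big[(A_t-A_s)-(A^\rho_t-A^\rho_s)\big],\qquad K'=\max_{t_0\le s\le t}\big[(B_t-B_s)-(B^{\rho'}_t-B^{\rho'}_s)\big].$$
Apply (R3) on $[t_0,t]$ to the three heights
$$H^\rho-A_t^\rho+A_t-K,\qquad H^{\rho'}-B_t^{\rho'}+B_t-K',\qquad H^{1/2}-A^{1/2}_{t_0}+B_{t_0}.$$
The first lies below $H$ at the entrance, the second at the exit, and the third at time $t_0$. The third grows at rate $1/4>J(\beta)$. For large $C_0$, (9) shows that it exceeds $B_t+L\ge H_t$ at time $t$. Therefore, for every $k$,
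$$S_t(k)\le S_t^\rho(k)+K\qquad\text{or}\qquad N_t-S_t(k)\ge N_t^{\rho'}-S_t^{\rho'}(k)-K'. \tag{12}$$

By step 2 and (F2), $K=o(\mathcal E)$ for $\rho=\beta+C\delta$, and $K=O(\ln^2n)$ for $\rho=1/2$. By (9), $K'=o(\mathcal E)$ for $\rho'=1-\beta$, and $K'=O(\ln^2n)$ for $\rho'=1/2$.

The choice $(\rho,\rho')=(\beta+C\delta,1-\beta)$ gives the upper bound in (5). Next take $(1/2,1-\beta)$. If $N<(1-\beta)L-\delta n$, the second alternative in (12) fails for all $k\le\ln^{10}n$, so the entrance is free. The choice $(\beta+C\delta,1/2)$ treats the exit in the same way. This proves (c).

*Step 4: lower bound on the pool.* Suppose $z\ge z_*-d$ from some time on, where $\delta\le d\le z_*$. This is trivially true for $d=z_*$. Put $\rho_i=\alpha_if(z_*-d)\le\beta_i-cd$. After a further time $Cn$, (F3) shows that (11) applies to every lane with $\rho=\rho_i$.

At least one lane releases particles faster than this. By (2) and step 2, at any time $s$ some lane has $N\ge\beta L+2c_1n$, for a small constant $c_1$. Use (12) with $(\beta+C\delta,1-\beta)$. The first alternative fails for $k\ge L-c_1n$, so on these sites
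$$H_s(k)\ge B_s+(1-\beta)(L-k)-\mathcal E .$$
Apply (R3) to $H^{1-\beta}-B_s^{1-\beta}+B_s-2\mathcal E$ and the constant height $B_s+c_1n/2$. For this lane we get
$$B_t-B_s\ge J(\beta)(t-s)-3\mathcal E\qquad(t-s\le c_1n).$$

The total outflow in such an interval is thus at least $[\sum_iJ(\rho_i)+2c_2d](t-s)-C\mathcal E$. Suppose $z\le z_*-(1-c_3)d$ throughout the interval, with $c_3$ small. Then (F2) bounds the total inflow by $[\sum_iJ(\rho_i)+c_2d](t-s)+C\mathcal E$.

Since $dn\gg\mathcal E$, these intervals can be concatenated. While it stays below this level, the pool gains at least $c_2d(t-s)/2-C\mathcal E$ particles. So it reaches the level within time $Cn$, and afterwards $z\ge z_*-(1-c_3/2)d$. Repeating this $O(\ln n)$ times proves (a).

Finally, (a), (F3) and (9) give $\xi^{\beta-C\delta}\le\eta\le\xi^{1-\beta}$ outside $O(\ln^2n)$ sites. This yields the lower bound in (5). ∎

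Part (i) of the theorem is proved. Call a state *regular* if it satisfies (a)–(c). The total jump rate is $O(n)$, so w.o.p. the stationary process remains regular for a time $Cn^2$. All functions below are polynomially bounded in $n$, and irregular states contribute negligibly.

### 4.4. Currents to order $1/n$

Keep the first $4T$ sites of $\eta$, and run them for time $T$ with constant entry rate $a$ and exit rate $1/2$. Let $h(a,\eta)$ be the expected number of entries. The generator is affine in $a$, so Duhamel's formula gives $|\partial_a^jh|\le CT^{j+1}$ for $j\le2$.

Let $\mathcal L_a$ be the generator of a full lane with constant entry rate $a\le a_0$. Up to a negligible error,
$$\mathcal L_ah+a(1-\eta(1))=J(a)-r^+, \tag{13}$$
where $0\le r^+\le1$, and $r^+=0$ when the entrance is free.

Indeed, by the backward equation the left side is the expected entry current at time $T$. The cut at $4T$ has a negligible effect, by finite speed of propagation. For a free entrance, Lemma 3 shows that this current is $J(a)$. For any other state, (R1) bounds it by the current of an initially empty lane, which is free. This gives the sign of $r^+$.

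The averages of $h$ that we need follow from (13). Let $\langle\cdot\rangle$ denote the Bernoulli($\beta$) average. Let $h^1$ and $h^0$ be $h$ with site 1 set to occupied and empty, and put $\chi(a)=\langle h^1-h^0\rangle$.

Stationarity of the Bernoulli measure near the entrance gives $\langle\mathcal L_\beta h\rangle=0$. Hence $\langle\mathcal L_ah\rangle=(a-\beta)(1-\beta)\chi(a)$. Under this measure the entrance is free w.o.p., so averaging (13) gives
$$(a-\beta)(1-\beta)\chi(a)=J(a)-a(1-\beta)=-a(a-\beta),$$
up to a negligible error. Evaluate this at $a=\beta\pm1/n$ and use $|\chi''|\le CT^3$. With errors $\lesssim1/n$,
$$\chi(\beta)=-\frac{\beta}{1-\beta},\qquad \chi'(\beta)=-\frac1{1-\beta}. \tag{14}$$

Let $g(\eta)$ be the dual of $h(\beta,\eta)$. It satisfies the dual of (13), with a remainder $r^-\ge0$ that vanishes for a free exit. Define corrected particle numbers
$$\tilde N_i=N_i+h(a_i,\eta_i)-g(\eta_i).$$
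For the generator $\mathcal L$ of the whole system, up to a negligible error,
$$\mathcal L\tilde N_i=J(a_i)-J_i+r_i^--r_i^++\phi_i/n . \tag{15}$$
The last term arises because each exchange with the pool changes $a_i$:
$$\phi_i=\alpha_if'(z)\sum_{\text{exits, entries}}\pm\,(\text{rate})\;\partial_ah(a_i,\eta_i^{\rm new})+O(T^3/n).$$
The sum runs over all lanes, with $+$ for exits and $-$ for entries, and $\eta_i^{\rm new}$ is lane $i$ after the move.

Writing $\nabla$ for the change in a move, we also set
$$\Gamma_{ij}=\sum_{\text{moves}}(\text{rate})\,\nabla\tilde N_i\,\nabla\tilde N_j .$$
Only $O(T)$ moves contribute. Thus $|\phi_i|\lesssim1$ and $\Gamma_{ii}\lesssim1$, while $|\Gamma_{ij}|\lesssim1/n$ for $i\ne j$. Up to an error $\lesssim1/n$, $\Gamma_{ii}$ is the sum of a nonnegative entrance part and a nonnegative exit part.

For a function $F$ of the state, let $\overline F$ be its conditional expectation a time $T'$ later.

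**Lemma 5.** *In every regular state, $\overline{\Gamma_{ii}}\ge c$. If in addition all entrances and exits are free, then*
$$|\overline{\Gamma_{ii}}-2D_i|\lesssim\delta,\qquad |\overline{\phi_i}-\gamma\beta_iJ_i|\lesssim\delta .$$

*Proof.* During time $T'$, w.o.p. $a_i=\beta_i+O(\delta)$. Except with probability $O(\delta T')$, the system therefore coincides with independent lanes of entry rates $\beta_i$. By Lemma 3 and finite speed of propagation, the $4T+1$ sites at each free end become independent Bernoulli variables. Their density is $\beta_i$ at an entrance and $1-\beta_i$ at an exit. So it suffices to average over these measures at $a_i=\beta_i$.

By (13), $\mathcal L_\beta h=\beta(\eta(1)-\beta)$ for a free entrance. The entrance part of $\Gamma_{ii}$ therefore has mean
$$\Big\langle\sum(\text{rate})(\nabla h+1_{\rm entry})^2\Big\rangle=-2\langle h\mathcal L_\beta h\rangle+2J_i\chi+J_i=J_i\,[1+2(1-\beta_i)\chi]=D_i,$$
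where $\chi=\chi(\beta_i)$ is given by (14). The exit part has the same mean by duality. By (c), every lane of a regular state has at least one free end. This proves both claims about $\Gamma_{ii}$.

In $\phi_i$, the entries and exits of a lane $j\ne i$ have equal mean rates and cancel. Lane $i$ contributes
$$\gamma\beta_iJ_i\big[\langle\partial_ah\rangle-\langle\partial_ah^1\rangle\big]=-\gamma\beta_iJ_i(1-\beta_i)\chi'(\beta_i)=\gamma\beta_iJ_i .\qquad∎$$

### 4.5. Motion of the domain walls

We now measure time in units of $n^2$, so the generator is $\mathcal G=n^2\mathcal L$. Put
$$X=\tilde N/n,\qquad W=\sum_iX_i-m,\qquad Y=X-pW,\qquad u=\frac{f(z)}{f(z_*)}-1 .$$
Then $W=z_*-z+O(T/n)$ and $u=-\gamma W+O(W^2+T/n)$. Also $\sum_iY_i=m$, and $Y_i=N_i/n+O(\delta)$ in regular states.

Since $J(a)-J(\beta)=(1-2\beta)(a-\beta)-(a-\beta)^2$, equation (15) becomes
$$\mathcal GX_i=nb_iu+V_i+n(r_i^--r_i^+),\qquad V_i=b_i\theta_i-\beta_i^2nu^2+\phi_i+O(\delta). \tag{16}$$
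The large first term is proportional to $p_i$, so $P$ removes it exactly:
$$\mathcal GY=P\,[V+n(r^--r^+)]. \tag{17}$$

*Step 1: moment bounds.* Let $r=\sum_i(r_i^++r_i^-)$, $R=n\mathbb Er$ and $U=n\mathbb EW^2$. From (16) and $|W|\le C\delta$,
$$\mathcal GW^2=-2b\gamma\,nW^2+\sum_{i,j}\Gamma_{ij}+\mathrm{err},\qquad|\mathrm{err}|\lesssim\delta\,(1+nW^2+nr). \tag{18}$$
The left side has zero stationary mean, so $U\lesssim1+\delta R$.

Fix $y$ in the relative interior of $\Omega$, and let $Q=\sum_i(Y_i-y_i)^2/p_i$. As $\sum_i(Y_i-y_i)=0$,
$$\mathcal GQ=2\sum_i\frac{Y_i-y_i}{p_i}\,[V_i+n(r_i^--r_i^+)]+\sum_i\frac{(P\Gamma P^{\mathsf T})_{ii}}{p_i}. \tag{19}$$
By Proposition 4, $r_i^\pm$ vanishes unless $Y_i=x_i^\pm+O(\delta)$. So the terms containing $r^\pm$ sum to at most $-cnr$. Taking means gives $R\lesssim1+U$. Together these bounds give
$$R\lesssim1,\qquad U\lesssim1,\qquad \mathbb E|\mathcal GY|\lesssim1 .$$

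*Step 2: shocks are rarely near an end.* Choose a convex function $\psi$ with $\psi''\ge1$ within $2C\delta$ of $x_i^\pm$, with $\psi'=O(\delta)$ and $\psi'''=O(1/\delta)$. The jumps of $Y$ are $\lesssim1/n$. Expanding $\mathbb E\,\mathcal G\psi(Y_i)=0$ to second order gives
$$(1-p_i)^2\,\mathbb E[\psi''(Y_i)\Gamma_{ii}]\lesssim\delta+\frac1{n\delta}\lesssim\delta .$$
In microscopic time $T'$, w.o.p. $Y_i$ moves by $\lesssim1/n$. Stationarity and $\overline{\Gamma_{ii}}\ge c$ therefore imply
$$\mathbb P(|Y_i-x_i^\pm|\le C\delta)\lesssim\delta .$$
So all ends are free except with probability $\lesssim\delta$, and Lemma 5 gives
$$\mathbb E|\overline{\Gamma_{ii}}-2D_i|+\mathbb E|\overline{\phi_i}-\gamma\beta_iJ_i|\lesssim\delta . \tag{20}$$

Since $D_i=b_i(1-\beta_i)$, the mean of (18) now yields
$$U\to\frac{\sum_iD_i}{b\gamma}=\frac{1-\bar\beta}{\gamma}.$$
This proves part (iii).

Shifting time by $T'$ once more, we have $\mathbb E[(Y_i-y_i)\phi_i]=\mathbb E[(Y_i-y_i)\overline{\phi_i}]+o(1)=O(1)$. The mean of (19) then improves the bound on $R$ to $R=O(1)$.

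*Step 3: time averages.* Suppose $|F|\lesssim1$ and $\mathbb E|\overline F|\lesssim\delta$. In microscopic time, the differences $F(s+T')-\overline F(s)$ have mean zero and are uncorrelated at separations exceeding $T'$. In rescaled time it follows that $\mathbb E|\int_0^tF\,ds|\lesssim\delta$ for bounded $t$. A time grid of mesh $\sqrt\delta$ shows that the integral tends to zero in probability, uniformly on bounded intervals.

By (20), in this sense
$$\int_0^t\Gamma\,ds\to2Dt,\qquad \int_0^t\phi_i\,ds\to\gamma\beta_i^2(1-\beta_i)\,t .$$
Next apply Dynkin's formula to $W^2$. The boundary terms vanish, and the martingale has mean quadratic variation $\lesssim\delta^2$. Thus (18) gives $\int_0^tnW^2ds\to(1-\bar\beta)t/\gamma$, and so $\int_0^tnu^2ds\to\gamma(1-\bar\beta)t$. Inserting these limits in (16),
$$\int_0^tV_i\,ds\to\big[b_i\theta_i-\gamma\beta_i^2(1-\bar\beta)+\gamma\beta_i^2(1-\beta_i)\big]t=v_it . \tag{21}$$

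Let $Z$ be $\int_0^tV\,ds$ plus the Dynkin martingale of $X$. This martingale has vanishing jumps, and its predictable covariation tends to $2Dt$. By the martingale central limit theorem [21, Theorem 7.1.4], $Z$ converges in law to $\hat Z=vt+\sqrt{2D}\,w$. Along a subsequence, $Y(0)$ converges jointly to some $\hat Y(0)\in\Omega$, independent of $w$.

*Step 4: reflection.* Use the inner product $(q,q')=\sum_iq_iq_i'/p_i$. If $\sum_jq_j=0$ and $e_i$ is a coordinate vector, then $(q,Pe_i)=q_i/p_i$. So the reflection in (4) is normal in this metric.

For a bounded convex domain with normal reflection, every continuous driving path has a unique reflected path, with a pushing term of locally finite variation [22]. Hence (4) is well posed. Let
$$\hat Y=\hat Y(0)+P\hat Z+\hat\Phi$$
be its solution, where $\hat\Phi=P(\Lambda^--\Lambda^+)$. By (17),
$$Y=Y(0)+PZ+\Phi,\qquad \Phi=\int_0^tnP(r^--r^+)\,ds .$$

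By Skorokhod's representation theorem, we may assume that the uniform distance $\omega_n$ between $Y(0)+PZ$ and $\hat Y(0)+P\hat Z$ on $[0,t]$ tends to zero almost surely.

When $r_i^->0$ we have $Y_i\le\hat Y_i+C\delta$, and when $r_i^+>0$ we have $Y_i\ge\hat Y_i-C\delta$. Hence $(Y-\hat Y,d\Phi)\le C\delta\,nr\,ds$. Since $Y$ stays within $C\delta$ of $\Omega$, also $(\hat Y-Y,d\hat\Phi)\le C\delta\,|d\hat\Phi|$. Therefore
$$\|\Phi-\hat\Phi\|^2(t)=2\int_0^t(\Phi-\hat\Phi,\,d\Phi-d\hat\Phi)\le C(\delta+\omega_n)\int_0^t\big(nr\,ds+|d\hat\Phi|\big).$$
The last integral is bounded in probability because $R=O(1)$. Thus $Y\to\hat Y$ uniformly on bounded intervals, in probability. As a limit of stationary processes, $\hat Y$ is stationary.

*Step 5: uniqueness.* The noise in (4) is nondegenerate within the hyperplane of $\Omega$. By the occupation time formula, the process spends zero time on the faces, so every stationary law is carried by the interior.

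From an interior point, the transition law dominates that of the process killed at the boundary, which has a positive density throughout the interior. Hence no two stationary laws are mutually singular. If $\pi\ne\pi'$ were both stationary, the normalized positive and negative parts of $\pi-\pi'$ would be such a pair.

So $\pi$ is unique and all subsequences have the same limit. This proves part (ii). ∎

## 5. Summary and Outlook

We have derived the joint motion of the shocks of competing TASEPs from the microscopic rules. Equation (21) shows where the new drift comes from. Fluctuations of the pool lower each entry current, because $J$ is concave. The correlation between the pool and a lane's own recent entries raises it. The two effects cancel in every lane exactly when all exit rates agree. Otherwise they transfer particles between the lanes and bend the density profiles.

Several questions remain open. We assumed that every lane is in the crossover regime. Additional lanes in the LD or HD phase would return fluctuations to the pool after a delay, and may change the drift. We also took $N^*$ proportional to the lane lengths, and the proof does not cover fixed $N^*$. For three or more lanes with unequal exit rates, (4) determines $\pi$, but we have no closed formula for it. Extended particles and inhomogeneous hopping rates, both relevant to translation, are not treated.

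Our results differ from the closest studies [11, 12, 13] in three ways.

1. No mean-field or domain wall assumption is made.
2. The joint law and dynamics of the shocks are obtained for any number of lanes with unequal rates.
3. The two-lane profiles are explicit, and they contain a correction to GDW theory that survives as $n\to\infty$.

## Appendix A. Proof of Lemma 1

Let $\langle\cdot\rangle$ be the Bernoulli($\rho$) average and $\mathcal L^\rho$ the generator of $\xi^\rho$. Take a function $\varphi$ with $\langle\varphi^2\rangle=1$, and write $\varphi_1,\varphi_0$ for its values with site 1 occupied or empty. Keeping only the entry move in the Dirichlet form gives
$$-\langle\varphi\mathcal L^\rho\varphi\rangle\ge\tfrac12J(\rho)\langle(\varphi_1-\varphi_0)^2\rangle .$$
Also $\langle(\eta(1)-\rho)\varphi^2\rangle=J(\rho)\langle\varphi_1^2-\varphi_0^2\rangle$. For real $\mu$, completing the square and using Cauchy–Schwarz gives
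$$\mu\langle(\eta(1)-\rho)\varphi^2\rangle+\langle\varphi\mathcal L^\rho\varphi\rangle\le\tfrac12\mu^2J(\rho)\langle(\varphi_1+\varphi_0)^2\rangle\le\tfrac12\mu^2 .$$
The Feynman–Kac bound [23, Appendix 1, Lemma 7.2], which does not require reversibility, then yields
$$\mathbb E\exp\Big[\mu\int_0^t(\xi^\rho_s(1)-\rho)\,ds\Big]\le e^{\mu^2t/2}.$$
So the integral is at most $\varepsilon(t)$ in absolute value, w.o.p.

The process $A^\rho_t-A_0^\rho-\rho\int_0^t(1-\xi_s^\rho(1))\,ds$ is a martingale with unit jumps at rate at most 1. By Bernstein's inequality it is also $O(\varepsilon(t))$ w.o.p. This controls the increments of $A^\rho$, and by duality those of $B^\rho$.

Spatial increments of $H^\rho$ are sums of independent Bernoulli variables, and Hoeffding's inequality controls them. A union bound covers all sites and integer times. Finally, w.o.p. no clock rings more than $\ln^2n$ times in any unit interval, which extends the estimate to all real times. ∎
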